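\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wt}[2]{\langle #1,#2\rangle}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ascprod}{\mathop{\overrightarrow{\prod}}\limits}
\newcommand{\dscprod}{\mathop{\overleftarrow{\prod}}\limits}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Monomial bialgebras by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Greenstein and Li attached to every transitive array a Drinfeld twist of a tensor power of a quasi-triangular bialgebra, and an r-matrix on a direct power of a quasi-triangular Lie bialgebra. We give short proofs of both results. In the quantum case, the two sides of the twist equation are two ways of sorting one word. In the classical case, skew-symmetry reduces CYBE to components that vanish by transitivity. The same arguments confirm their four conjectures on solutions of CYBE and QYBE.
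\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical and quantum Yang--Baxter equations (CYBE and QYBE) are heavily overdetermined, so procedures that turn known solutions into new ones are valuable. Berenstein, Greenstein and Li~\cite{BGL} recently found one that is governed by a combinatorial condition. An array $\mathbf c=(c_{i,j})_{1\le i<j\le n}$ with entries in a set~$C$ is called {\em transitive} if
\[
c_{i,k}\in\{c_{i,j},c_{j,k}\},\qquad 1\le i<j<k\le n.
\]
The purpose of this note is to give short, self-contained proofs of the three Main Theorems of~\cite{BGL}. We begin with the classical one. Notation is recalled in~\S\ref{sec:prelim}.

\begin{mthm}[{\cite[Main Theorem~1.3]{BGL}}]\label{thm:cl}
Let $\{r^{(c)}\}_{c\in C}$ be r-matrices for one Lie bialgebra $(\lie g,\delta)$. If $\mathbf c$ is transitive and $\boldsymbol d\in C^n$, then
\[
\mathbf r(\mathbf c,\boldsymbol d)=\sum_{1\le i\le n} r^{(d_i)}_{i,n+i}
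+\sum_{1\le i<j\le n}\big(r^{(c_{i,j})}_{j,n+i}-r^{(c_{i,j})}_{n+j,i}\big)
\in\lie g^{\oplus n}\otimes\lie g^{\oplus n}
\]
solves CYBE, and $\xi\mapsto[\mathbf r(\mathbf c,\boldsymbol d),\xi\otimes1+1\otimes\xi]$ is a Lie cobracket on $\lie g^{\oplus n}$ that does not depend on~$\boldsymbol d$.
\end{mthm}

For the family $\{r,-r_{2,1}\}$ this is due to Lu and Mouquin~\cite{LM}, and goes back to the polyubles of Fock and Rosly~\cite{FR}. We prove Theorem~\ref{thm:cl} in~\S\ref{subs:pf cl}, using neither twists nor induction.

The central result of~\cite{BGL} is its quantum counterpart.

\begin{mthm}[{\cite[Main Theorem~1.9]{BGL}}]\label{thm:q}
Let $\{R^{(c)}\}_{c\in C}$ be R-matrices for one bialgebra~$H$. If $\mathbf c$ is transitive, then
\[
J_{\mathbf c}=\ascprod_{2\le j\le n}\ \dscprod_{1\le i<j}R^{(c_{i,j})}_{j,n+i}
\]
is a Drinfeld twist for $H^{\otimes n}$ with its standard comultiplication. For every $\boldsymbol d\in C^n$,
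\[
\mathbf R(\mathbf c,\boldsymbol d)=(J_{\mathbf c}^{op})^{-1}R^{(d_1)}_{1,n+1}\cdots R^{(d_n)}_{n,2n}\,J_{\mathbf c}
\]
is an R-matrix for the twisted bialgebra, and so solves QYBE.
\end{mthm}

The remaining Main Theorem~1.7 of~\cite{BGL} is a special case (Remark~\ref{rem:perm}). The case $n=2$ is due to Reshetikhin and Semenov-Tian-Shansky~\cite{RS}, and that of a constant array to Mouquin~\cite{Mou}.

The proof in~\cite{BGL} adds one tensor factor at a time. It develops a theory of relative twists, and its inductive step rests on an identity in an auxiliary monoid, which takes two further nested inductions. Our proof, in~\S\ref{subs:pf q}, needs none of this. We regard the $3n$ tensor factors in the twist equation as the letters of a word
\[
x_1\cdots x_n\,y_1\cdots y_n\,z_1\cdots z_n,
\]
and an R-matrix as an exchange of two adjacent letters. Each side of the equation then records a way of sorting this word by subscript. Transitivity ensures that the two ways of sorting three letters agree, and therefore all ways of sorting any word agree (Lemma~\ref{lem:sort}).

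This last principle is not new. It is a colored form of the theorem of Matsumoto and Tits on reduced words~\cite{Mat,Ti}, and we prove it by Newman's diamond argument~\cite{New}. For a single R-matrix, reading the twist as a shuffle braid is familiar from the work of Joyal and Street~\cite{JS}. The closest results known to us that involve several exchange maps concern iterated twisted tensor products of algebras, where Yang--Baxter equations on triples of factors imply associativity; see Jara Mart\'{\i}nez, L\'opez Pe\~na, Panaite and Van Oystaeyen~\cite{JLPV}, Cheng~\cite{Ch} and Lebed~\cite{Le}. Our contribution is to apply the principle directly to the twist equation for~$J_{\mathbf c}$. None of these results is assumed below.

The same arguments give more. Following~\cite{BGL}, a family solves the {\em transitive CYBE}, respectively the {\em transitive QYBE}, if, whenever $c'\in\{c,c''\}$,
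\begin{gather}
[r^{(c)}_{1,2},r^{(c')}_{1,3}]+[r^{(c)}_{1,2},r^{(c'')}_{2,3}]+[r^{(c')}_{1,3},r^{(c'')}_{2,3}]=0,\label{eq:tC}\\
R^{(c)}_{1,2}R^{(c')}_{1,3}R^{(c'')}_{2,3}=R^{(c'')}_{2,3}R^{(c')}_{1,3}R^{(c)}_{1,2}.\label{eq:tQ}
\end{gather}
The next theorem, proved in \S\ref{subs:conj cl} and~\S\ref{subs:conj q}, confirms \cite[Conjectures~1.2, 1.5, 1.8 and~1.10]{BGL}. It is not needed for the Main Theorems.

\begin{theorem}\label{thm:conj}
Let $\boldsymbol a$ be an $n\times n$ matrix with entries in~$C$ such that $a_{i,k}\in\{a_{i,j},a_{j,k}\}$ for all $i,j,k$.
\begin{enumerate}
\item[(a)] If $\{r^{(c)}\}$ solves~\eqref{eq:tC}, then $\mathbf r^{(\boldsymbol a)}=\sum_{i,j}r^{(a_{j,i})}_{i,n+j}$ solves CYBE. This applies to $\{r,-r_{2,1}\}$ for every solution $r$ of CYBE.
\item[(b)] If $\{R^{(c)}\}$ solves~\eqref{eq:tQ}, then $\mathbf R^{(\boldsymbol a)}=\dscprod_{j}\ascprod_{i}R^{(a_{j,i})}_{i,n+j}$ solves QYBE. This applies to $\{R,R_{2,1}^{-1}\}$ for every invertible solution $R$ of QYBE.
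\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

This section contains only known facts. We include their proofs so that nothing has to be taken from~\cite{BGL}.

\subsection{General notation}
We work over a field of characteristic zero. The factors of a tensor power are called {\em legs}. We write $X_{i,j,\dots}$ for the tensor $X$ placed in legs $i,j,\dots$, with $1$ in the other legs, and $\tau_{i,j}$ for the flip of legs $i$ and~$j$. For $X\in A\otimes A$, $X^{op}$ is obtained by flipping the two copies of~$A$. In $\overrightarrow{\prod}$ the index increases from left to right, and in $\overleftarrow{\prod}$ it decreases. For a Lie algebra $\lie g$ we identify $U(\lie g^{\oplus n})$ with $U(\lie g)^{\otimes n}$.

As in~\cite{BGL}, R-matrices may lie in a completed tensor product. We only form finite products, insert and permute legs, and apply the comultiplication or the counit to a leg. Hence the proofs are the same with or without completions, and we omit these from the notation.

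\subsection{Quasi-triangular Lie bialgebras}
Let $\lie l$ be a Lie algebra. For $r,s,t\in\lie l\otimes\lie l$ put
\begin{gather*}
\bar r=-r^{op},\qquad \delta_r(\xi)=[r,\xi\otimes1+1\otimes\xi]\quad(\xi\in\lie l),\\
Y(r,s,t)=[r_{1,2},s_{1,3}]+[r_{1,2},t_{2,3}]+[s_{1,3},t_{2,3}]\in\lie l^{\otimes3}.
\end{gather*}
CYBE is the equation $Y(r,r,r)=0$. An {\em r-matrix} for a Lie cobracket $\delta$ is a solution $r$ of CYBE with $\delta_r=\delta$. Note that $\delta_{\bar r}=-\tau_{1,2}\circ\delta_r$, so $\delta_r$ is skew-symmetric exactly when $\delta_{\bar r}=\delta_r$. Directly from the definitions,
\begin{align}
Y(s,r,r)&=(\delta_s\otimes\id)(r)+[r_{1,3},r_{2,3}],&
Y(r,r,s)&=[r_{1,2},r_{1,3}]-(\id\otimes\delta_s)(r),\label{eq:Y1}\\
\tau_{1,2}Y(r,s,t)&=-Y(\bar r,t,s),&
\tau_{2,3}Y(r,s,t)&=-Y(s,r,\bar t).\label{eq:Y2}
\end{align}

\begin{lemma}[cf.~{\cite[\S2.5]{BGL}, \cite[\S8.1]{Maj}}]\label{lem:cl}
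\leavevmode
\begin{enumerate}
\item[(a)] Any family of r-matrices for one cobracket solves~\eqref{eq:tC}.
\item[(b)] If $\delta_{\bar r}=\delta_r$, then $Y(r,r,r)$ is totally skew-symmetric. If it vanishes, then $\delta_r$ is a Lie cobracket.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:Y1}, $Y(s,r,r)=Y(r,r,r)=Y(r,r,s)$ whenever $\delta_s=\delta_r$. This gives~(a). Taking $s=\bar r$ and using~\eqref{eq:Y2} gives the first assertion of~(b).

The map $\delta_r$ is skew-symmetric, and it is a cocycle because it is a coboundary. Put $f=\delta_r(\xi)$. By the Leibniz rule,
\[
[Y(r,r,r),\xi_1+\xi_2+\xi_3]=[r_{1,2},f_{1,3}+f_{2,3}]+[r_{2,3},f_{2,1}+f_{3,1}]+[\bar r_{3,1},f_{3,2}+f_{1,2}].
\]
Since $\delta_{\bar r}=\delta_r$, the right side is the sum of the cyclic permutations of $(\delta_r\otimes\id)(f)$. Thus CYBE implies the co-Jacobi identity.
\end{proof}

\subsection{Quasi-triangular bialgebras}
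An {\em R-matrix} for a bialgebra $(H,\Delta,\varepsilon)$ is an invertible $R\in H\otimes H$ such that $R\Delta(h)=\Delta^{op}(h)R$ for all $h\in H$ and
\begin{equation}\label{eq:hex}
(\Delta\otimes\id)(R)=R_{1,3}R_{2,3},\qquad(\id\otimes\Delta)(R)=R_{1,3}R_{1,2}.
\end{equation}
Applying $\varepsilon$ to leg~$1$ of the first identity and to leg~$3$ of the second, and cancelling~$R$, gives
\begin{equation}\label{eq:counit}
(\varepsilon\otimes\id)(R)=1=(\id\otimes\varepsilon)(R).
\end{equation}

\begin{lemma}[{\cite[\S2.9]{BGL}}]\label{lem:q}
Any family of R-matrices for $H$ solves~\eqref{eq:tQ}. In particular, each R-matrix solves QYBE, that is, $R_{1,2}R_{1,3}R_{2,3}=R_{2,3}R_{1,3}R_{1,2}$.
\end{lemma}

\begin{proof}
If $R$ and $S$ are R-matrices, then
\begin{align*}
S_{1,2}R_{1,3}R_{2,3}&=S_{1,2}(\Delta\otimes\id)(R)=(\Delta^{op}\otimes\id)(R)S_{1,2}=R_{2,3}R_{1,3}S_{1,2},\\
R_{1,2}R_{1,3}S_{2,3}&=(\id\otimes\Delta^{op})(R)S_{2,3}=S_{2,3}(\id\otimes\Delta)(R)=S_{2,3}R_{1,3}R_{1,2}.\qedhere
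\end{align*}
\end{proof}

\subsection{Drinfeld twists}
A {\em Drinfeld twist} for a bialgebra $(A,\Delta,\varepsilon)$ is an invertible $J\in A\otimes A$ such that $(\varepsilon\otimes\id)(J)=1=(\id\otimes\varepsilon)(J)$ and
\begin{equation}\label{eq:twist}
(\Delta\otimes\id)(J)\,(J\otimes1)=(\id\otimes\Delta)(J)\,(1\otimes J).
\end{equation}

\begin{lemma}[Drinfeld~\cite{Dr}; see {\cite[Theorem~2.3.4]{Maj}}]\label{lem:twist}
If $J$ is a Drinfeld twist, then $A$ is a bialgebra with comultiplication $\Delta_J=J^{-1}\Delta(\cdot)J$. If $R$ is an R-matrix for~$\Delta$, then $R'=(J^{op})^{-1}RJ$ is an R-matrix for~$\Delta_J$.
\end{lemma}

\begin{proof}
Let $K$ be the common value in~\eqref{eq:twist}. Both iterates of $\Delta_J$ equal $K^{-1}\big((\Delta\otimes\id)\Delta(\cdot)\big)K$, so $\Delta_J$ is coassociative. The other bialgebra axioms are clear, as is $R'\Delta_J(\cdot)=\Delta_J^{op}(\cdot)R'$. Since $R$ intertwines $\Delta$ and $\Delta^{op}$, the two expressions for $K$ give
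\[
R'_{i,j}=K_{j,i,k}^{-1}R_{i,j}K_{i,j,k}=K_{k,j,i}^{-1}R_{i,j}K_{k,i,j},\qquad\{i,j,k\}=\{1,2,3\}.
\]
They also give $K_{3,1,2}=(\Delta\otimes\id)(J^{op})J_{1,2}$ and $K_{2,3,1}=(\id\otimes\Delta)(J^{op})J_{2,3}$. Hence
\begin{align*}
R'_{1,3}R'_{2,3}&=K_{3,1,2}^{-1}R_{1,3}R_{2,3}K=(\Delta_J\otimes\id)(R'),\\
R'_{1,3}R'_{1,2}&=K_{2,3,1}^{-1}R_{1,3}R_{1,2}K=(\id\otimes\Delta_J)(R').\qedhere
\end{align*}
\end{proof}

\section{Combinatorial background}

Fix a finite set of {\em letters}, each with an integer {\em height} $\hgt(u)$, and an element $\wt uv$ of some monoid for every pair with $\hgt(u)>\hgt(v)$. A {\em word} is an arrangement of all the letters in a row.

A {\em swap} replaces two adjacent letters $uv$ with $\hgt(u)>\hgt(v)$ by $vu$, and has {\em weight} $\wt uv$. The weight of a sequence of swaps is the product of their weights, with later swaps on the left. A {\em sorting} of a word is a sequence of swaps that makes its heights weakly increasing. Each swap lowers by one the number of {\em inversions}, that is, of pairs in which the higher letter precedes the lower one. So every sequence of swaps extends to a sorting.

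\begin{lemma}\label{lem:sort}
Suppose that the elements attached to disjoint pairs of letters commute, and that
\begin{equation}\label{eq:three}
\wt uv\wt uw\wt vw=\wt vw\wt uw\wt uv\qquad\text{whenever }\hgt(u)>\hgt(v)>\hgt(w).
\end{equation}
Then all sortings of a word $\omega$ have the same weight $W(\omega)$.
\end{lemma}

\begin{proof}
We use induction on the number of inversions, the case of none being trivial. Let two sortings begin with swaps $\omega\to\omega_1$ and $\omega\to\omega_2$, of weights $g_1$ and~$g_2$. By induction their weights are $W(\omega_1)g_1$ and $W(\omega_2)g_2$. It suffices to extend the two swaps to sequences of the same weight $g$ that end at the same word~$\omega'$, for then both weights equal $W(\omega')g$.

If the swaps coincide, there is nothing to do. If they are disjoint, follow each by the other. Otherwise they act on adjacent letters $uvw$ of strictly decreasing heights, and we take
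\[
uvw\to uwv\to wuv\to wvu,\qquad uvw\to vuw\to vwu\to wvu.
\]
The weights of these sequences are the two sides of~\eqref{eq:three}.
\end{proof}

\section{Main results: the classical case}

Let $\lie g_1,\dots,\lie g_n$ be the summands of $\lie g^{\oplus n}$. For $\mathbf s\in\lie g^{\oplus n}\otimes\lie g^{\oplus n}$, let $s^{i,j}\in\lie g\otimes\lie g$ be its component in $\lie g_i\otimes\lie g_j$. Distinct summands commute, so the component of $Y(\mathbf s,\mathbf s,\mathbf s)$ in $\lie g_i\otimes\lie g_j\otimes\lie g_k$ is
\begin{equation}\label{eq:comp}
Y(s^{i,j},s^{i,k},s^{j,k}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cl}}\label{subs:pf cl}
Let $\mathbf r=\mathbf r(\mathbf c,\boldsymbol d)$. The first sum defining $\mathbf r$ induces the direct sum cobracket on $\lie g^{\oplus n}$, whatever $\boldsymbol d$ is, and the second sum is a skew-symmetric tensor. Hence $\delta_{\mathbf r}$ is skew-symmetric and independent of~$\boldsymbol d$.

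By Lemma~\ref{lem:cl}(b), it remains to show that $Y(\mathbf r,\mathbf r,\mathbf r)=0$. This tensor is totally skew-symmetric, so we need only consider its components in $\lie g_k\otimes\lie g_j\otimes\lie g_i$ with $i\le j\le k$. Put $c_{i,i}=d_i$. By~\eqref{eq:comp}, such a component equals
\[
Y\big(r^{(c_{j,k})},r^{(c_{i,k})},r^{(c_{i,j})}\big).
\]
We have $c_{i,k}\in\{c_{i,j},c_{j,k}\}$, by transitivity if $i<j<k$ and trivially otherwise. So the component vanishes by Lemma~\ref{lem:cl}(a).\qed

\subsection{Proof of Theorem~\ref{thm:conj}(a)}\label{subs:conj cl}
For $\mathbf s=\mathbf r^{(\boldsymbol a)}$, the component~\eqref{eq:comp} is $Y(r^{(a_{j,i})},r^{(a_{k,i})},r^{(a_{k,j})})$. It vanishes by~\eqref{eq:tC}, since $a_{k,i}\in\{a_{k,j},a_{j,i}\}$.

By~\eqref{eq:Y2}, the zeros of $Y$ are preserved by $(r,s,t)\mapsto(\bar r,t,s)$ and by $(r,s,t)\mapsto(s,r,\bar t)$. Applying these maps alternately gives
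\begin{equation}\label{eq:six}
(r,r,r)\mapsto(\bar r,r,r)\mapsto(r,\bar r,\bar r)\mapsto(\bar r,\bar r,\bar r)\mapsto(\bar r,\bar r,r)\mapsto(r,r,\bar r).
\end{equation}
These are all the triples that occur in~\eqref{eq:tC} for the family $\{r,\bar r\}$.\qed

\section{Main results: the quantum case}

Name the legs of $H^{\otimes3n}$, in order, by the letters of the word
\[
\mathbf{xyz}=x_1\cdots x_n\,y_1\cdots y_n\,z_1\cdots z_n.
\]
We apply Lemma~\ref{lem:sort} in the multiplicative monoid of $H^{\otimes3n}$. The element $\wt uv$ will always lie in legs $u$ and~$v$, so the commutation hypothesis holds automatically.

\subsection{Proof of Theorem~\ref{thm:q}}\label{subs:pf q}
Write $J=J_{\mathbf c}$, and let $\bD$ be the standard comultiplication of $H^{\otimes n}$. The element $J$ is invertible, and it satisfies the counit conditions by~\eqref{eq:counit}. We prove~\eqref{eq:twist}.

Give $x_i$, $y_i$ and $z_i$ height~$i$, and put
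\[
\wt uv=R^{(c_{i,j})}_{u,v}\qquad\text{if }\hgt(u)=j>i=\hgt(v).
\]
For letters of heights $k>j>i$, condition~\eqref{eq:three} is~\eqref{eq:tQ} with $(c,c',c'')=(c_{j,k},c_{i,k},c_{i,j})$. It holds by transitivity and Lemma~\ref{lem:q}.

Consider the {\em shuffle}
\[
p_1\cdots p_n\,q_1\cdots q_n\longrightarrow p_1q_1\cdots p_nq_n
\]
which, for $j=n,n-1,\dots,2$ in turn, carries $p_j$ to the right past $q_1,\dots,q_{j-1}$. If $p_i$ and $q_i$ are letters of height~$i$, its weight is
\begin{equation}\label{eq:shuffle}
\ascprod_{2\le j\le n}\ \dscprod_{1\le i<j}\wt{p_j}{q_i}.
\end{equation}
Thus shuffling $\mathbf x$ with $\mathbf y$ has weight $J\otimes1$, and shuffling $\mathbf y$ with $\mathbf z$ has weight $1\otimes J$.

We may also shuffle with the blocks $p_j=x_jy_j$, or with the blocks $q_i=y_iz_i$. Each step then consists of two swaps. By~\eqref{eq:hex}, for $j>i$ the steps and their weights are
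\begin{align*}
(x_jy_j)z_i\to x_jz_iy_j\to z_i(x_jy_j):&\qquad\wt{x_j}{z_i}\wt{y_j}{z_i}=(\bD\otimes\id)\big(R^{(c_{i,j})}_{j,n+i}\big),\\
x_j(y_iz_i)\to y_ix_jz_i\to(y_iz_i)x_j:&\qquad\wt{x_j}{z_i}\wt{x_j}{y_i}=(\id\otimes\bD)\big(R^{(c_{i,j})}_{j,n+i}\big).
\end{align*}
Multiply these weights in the order~\eqref{eq:shuffle}. Since $\bD$ is an algebra homomorphism, the two block shuffles have weights $(\bD\otimes\id)(J)$ and $(\id\otimes\bD)(J)$. We therefore have two sortings of one word:
\begin{align*}
\mathbf{xyz}&\xrightarrow{\ J\otimes1\ }(x_1y_1)\cdots(x_ny_n)\,\mathbf z\xrightarrow{\ (\bD\otimes\id)(J)\ }x_1y_1z_1\cdots x_ny_nz_n,\\
\mathbf{xyz}&\xrightarrow{\ 1\otimes J\ }\mathbf x\,(y_1z_1)\cdots(y_nz_n)\xrightarrow{\ (\id\otimes\bD)(J)\ }x_1y_1z_1\cdots x_ny_nz_n.
\end{align*}
Their weights are equal by Lemma~\ref{lem:sort}, and this is~\eqref{eq:twist}.

Finally, $R^{(d_1)}_{1,n+1}\cdots R^{(d_n)}_{n,2n}$ is an R-matrix for $\bD$, because the axioms hold in each of the $n$ tensor factors separately. By Lemma~\ref{lem:twist}, $\mathbf R(\mathbf c,\boldsymbol d)$ is an R-matrix for $\bD_J$, and by Lemma~\ref{lem:q} it solves QYBE.\qed

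\begin{remark}\label{rem:perm}
If $R$ is an R-matrix, then so is $R_{2,1}^{-1}$. To see this, take inverses in
\[
R_{2,1}\Delta^{op}(\cdot)R_{2,1}^{-1}=\Delta(\cdot),\quad(\Delta\otimes\id)(R_{2,1})=R_{3,2}R_{3,1},\quad(\id\otimes\Delta)(R_{2,1})=R_{2,1}R_{3,1},
\]
where in the first identity this means conjugating both sides by $R_{2,1}^{-1}$. For $\sigma\in S_n$, the array $c_{i,j}=\sign(\sigma(j)-\sigma(i))$ is transitive, since a nonzero sum of two integers has the sign of one of them. Theorem~\ref{thm:q} for this array, with $R^{(1)}=R$ and $R^{(-1)}=R_{2,1}^{-1}$, is \cite[Main Theorem~1.7]{BGL}.
\end{remark}

\begin{remark}
The proof gives an exact criterion. For an arbitrary array $\mathbf c$, the element $J_{\mathbf c}$ is a Drinfeld twist if and only if~\eqref{eq:tQ} holds with $(c,c',c'')=(c_{j,k},c_{i,k},c_{i,j})$ for all $i<j<k$. Sufficiency was shown above. For necessity, apply $\varepsilon$ to all legs of~\eqref{eq:twist} except $x_k$, $y_j$ and~$z_i$. By~\eqref{eq:counit}, what remains is~\eqref{eq:three} for these three letters. Compare \cite[Theorem~2.1]{JLPV}.
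\end{remark}

\subsection{Proof of Theorem~\ref{thm:conj}(b)}\label{subs:conj q}
Here $H$ may be any unital algebra, and the argument is the usual cabling of a solution of QYBE. We sort the same word by different heights. Give every $x_i$ height~$3$, every $y_i$ height~$2$ and every $z_i$ height~$1$. If $u$ is higher than~$v$, and their subscripts are $i$ and $j$ respectively, put $\wt uv=R^{(a_{j,i})}_{u,v}$. Condition~\eqref{eq:three} for $x_i,y_j,z_k$ follows from~\eqref{eq:tQ}, since $a_{k,i}\in\{a_{k,j},a_{j,i}\}$.

Carrying $y_1,\dots,y_n$ in turn to the left past $\mathbf x$ changes $\mathbf{xy}$ into $\mathbf{yx}$ and has weight $\mathbf R^{(\boldsymbol a)}_{\mathbf x,\mathbf y}$. The same holds for the other two pairs of blocks. So the two sides of QYBE for $\mathbf R^{(\boldsymbol a)}$ are the weights of the sortings
\[
\mathbf{xyz}\to\mathbf{xzy}\to\mathbf{zxy}\to\mathbf{zyx},\qquad\mathbf{xyz}\to\mathbf{yxz}\to\mathbf{yzx}\to\mathbf{zyx}.
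\]
They agree by Lemma~\ref{lem:sort}.

For the last assertion, write $\bar R=R_{2,1}^{-1}$, and suppose that invertible $R,S,T$ satisfy $R_{1,2}S_{1,3}T_{2,3}=T_{2,3}S_{1,3}R_{1,2}$. Multiplying on both sides by $R_{1,2}^{-1}$ and applying $\tau_{1,2}$ gives the same relation for $(\bar R,T,S)$. Multiplying on both sides by $T_{2,3}^{-1}$ and applying $\tau_{2,3}$ gives it for $(S,R,\bar T)$. Now argue as in~\eqref{eq:six}.\qed

\section{Example}

Let $n=3$, the first case in which transitivity imposes a condition. In the notation of~\S\ref{subs:pf q}, each side of~\eqref{eq:twist} is a product of nine R-matrices. After reordering factors that have disjoint legs, the two sides become
\[
P\,\wt{y_2}{z_1}\wt{x_3}{z_1}\wt{x_3}{y_2}\,P'\qquad\text{and}\qquad P\,\wt{x_3}{y_2}\wt{x_3}{z_1}\wt{y_2}{z_1}\,P',
\]
where $P=\wt{x_2}{z_1}\wt{x_2}{y_1}\wt{x_3}{z_2}$ and $P'=\wt{x_3}{y_1}\wt{y_3}{z_2}\wt{y_3}{z_1}$. They differ by one application of~\eqref{eq:three}. This is because $x_3y_2z_1$ is the only subword of $\mathbf{xyz}$ with three letters of strictly decreasing heights.

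\end{document}
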